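# Radford's formula over a commutative ring from the cyclicity of the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Radford's formula for the fourth power of the antipode of a finitely generated projective Hopf algebra over any commutative ring. The proof starts from the Hopf algebra axioms and includes the construction of the two modular elements. It uses no Hopf modules, no nondegeneracy of integrals, no inverse of the antipode and no localization.

## 1. The theorem

Let $k$ be a commutative ring. Let $H$ be a Hopf algebra over $k$ that is finitely generated and projective as a $k$-module, with counit $\varepsilon$ and antipode $S$. We write $\Delta(a)=a_1\otimes a_2$, with the summation suppressed. The dual Hopf algebra $H^*$ acts on $H$ by
$$f\rightharpoonup a=a_1f(a_2),\qquad a\leftharpoonup f=f(a_1)a_2 .$$
A *left integral* in $H$ is an element $u$ such that $au=\varepsilon(a)u$ for all $a\in H$. The same definition applies to $H^*$.

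**Theorem.** *There are a unique algebra homomorphism $m:H\to k$ and a unique group-like element $b\in H$ such that*
$$ua=m(a)\,u,\qquad \mu f=f(b)\,\mu\qquad(a\in H,\ f\in H^*)\tag{1}$$
*for all left integrals $u\in H$ and $\mu\in H^*$. For every $a\in H$,*
$$S^4(a)=b^{-1}\,(m\rightharpoonup a\leftharpoonup m^{-1})\,b .$$

This is the main theorem of Kadison and Stolin [KS, Theorem 5.4]. Section 4 checks that their $m$ and $b$ are the ones in (1). Neither $H$ nor its module of integrals is assumed to be free, and $S$ is not assumed to be bijective.

## 2. Known proofs and what is new

Over a field the formula is due to Radford [R76], after a special case by Larson [L]. Waterhouse [W] sketched an extension to rings, and [KS] gives a complete proof. There are categorical versions by Kuperberg [Ku, Theorem 3.10], by Bespalov, Kerler, Lyubashenko and Turaev [BKLT, Theorem 3.6], and by Etingof, Nikshych and Ostrik [ENO]. Wu and Zhu [WZ] have recently treated AS-Gorenstein Hopf algebras.

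Several short proofs are known over a field. They are short once the Larson–Sweedler theory [LS], or an analogue of it, is granted. That theory gives uniqueness of integrals, their nondegeneracy, and bijectivity of $S$. Over a ring, [KS] uses Pareigis's version of it [P].

| Proof | Main ingredients |
|---|---|
| Radford [R94, p. 596], as reported in [BBT] | Traces, expressed through integrals |
| Schneider [Sch] | The Frobenius property; two computations of the Nakayama automorphism |
| Beattie–Bulacu–Torrecillas [BBT, §1.2] | The bijections between $H$ and $H^*$ given by integrals; $S^{-1}$; a formula for the flipped coproduct of an integral |
| Ferrer Santos–Haim [FH] | The factorization of $S$ into Frobenius and co-Frobenius isomorphisms |
| Delvaux–Van Daele–Wang [DVW] | Faithful integrals; two modular automorphisms, their coproducts and their conjugacy |
| Kadison–Stolin [KS], over rings | Hopf modules; invertible modules; comparison and transformation of $P$-Frobenius systems |

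**What is new** is a proof that bypasses this structure theory. The twisted trace property of an integral is usually deduced from its nondegeneracy. Here it is read off from an explicit operator $E$ by one use of the cyclicity of the trace, before anything is known about integrals (Lemma 1(b)). A short computation with the same operator produces $m$ and $b$. The formula then follows from a chain of four equalities.

Thus nondegeneracy is neither assumed nor proved, and bijectivity of $S$ comes out as a corollary. No generator of the module of integrals is chosen, so working over a ring costs nothing extra. I have not found this route in the literature, but I claim no priority for the individual identities.

**Borrowed ideas.**

- Up to conventions, the operator $E$ and parts (a), (c), (d) of Lemma 1 come from the constructions of integrals by Kuperberg [Ku, Lemma 3.3] and Van Daele [V97]. See [KR] for the relation to Radford's trace formulas.
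- Once rewritten using $m$, Lemma 1(b) is the known formula for the Nakayama automorphism [R94, Theorem 3], [KS, Theorem 5.1].
- The final chain is modelled on Van Daele's computation for discrete quantum groups with $m=\varepsilon$ [V25, Proposition 1.16].

## 3. The proof

From Hopf algebra theory we use only the following elementary facts.

- The antipode reverses products and coproducts, and preserves the unit and counit.
- $H^*$ is a finitely generated projective Hopf algebra with antipode $S^*$, and $H^{**}=H$. A star on a linear map denotes its transpose.
- A group-like element $g$ has the group-like inverse $S(g)$. Applied to $H^*$, this gives $m\circ S=m^{-1}$ and $m\circ S^2=m$ for any algebra homomorphism $m:H\to k$.

Since $H$ is finitely generated projective, we may identify $H\otimes H^*$ with $\operatorname{End}_k(H)$. The tensor $x\otimes f$ is the map $y\mapsto f(y)x$, and its trace is $f(x)$.

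Write $e\otimes\varphi$ for the identity map, with the summation over a dual basis suppressed. Thus $\varphi(x)e=x$, and $\operatorname{Tr}F=\varphi(F(e))$. For every linear map $F:H\to H$,
$$e\otimes(\varphi\circ F)=F(e)\otimes\varphi,\tag{2}$$
because both sides represent $F$. This is the cyclicity of the trace in tensor form. We also use $\operatorname{Tr}(FG)=\operatorname{Tr}(GF)$ and $\operatorname{Tr}F^*=\operatorname{Tr}F$.

### Step 1. The operator $E$

Define $E:H\to H$ by
$$E(y)=\varphi\big(S(yS(e_2))\big)\,e_1=\varphi\big(S^2(e_2)S(y)\big)\,e_1 .$$

**Lemma 1.** *For all $a,y\in H$ and $f\in H^*$:*

(a) $\operatorname{Tr}E=1$.

(b) $E(ay)=E\big(yS^2(a_1)\big)\,S(a_2)$.

(c) *$E(y)$ is a left integral in $H$.*

(d) *$f\circ E$ is a left integral in $H^*$.*

*Proof.* (a) We have $\operatorname{Tr}E=\varphi\big(S(e_1S(e_2))\big)=\varphi(1)\varepsilon(e)=1$.

(b) Apply (2) to right multiplication by $S(a)$:
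$$E(ay)=\varphi\big(S^2(e_2)S(y)S(a)\big)\,e_1=\varphi\big(S^2(e_2)S^3(a_1)S(y)\big)\,e_1S(a_2)=E\big(yS^2(a_1)\big)S(a_2).$$

(c) Apply (2) to left multiplication by $a_1$:
$$\varepsilon(a)E(y)=\varphi\big(a_1S(a_2)S^2(e_2)S(y)\big)\,e_1=\varphi\big(S(a_3)S^2(a_2)S^2(e_2)S(y)\big)\,a_1e_1=aE(y).$$
The last equality uses $S(a_3)S^2(a_2)=S\big(S(a_2)a_3\big)$ and the antipode axiom.

(d) Let $L_y$ and $L_f$ be left multiplication by $y$ on $H$ and by $f$ on $H^*$. Since $L_f^*(x)=f(x_1)x_2$, the definition of $E$ says that $f(E(y))=\operatorname{Tr}(SL_ySL_f^*)$. Let $E'$ be the same operator for the Hopf algebra $H^*$. Then
$$E'(f)(y)=\operatorname{Tr}(S^*L_fS^*L_y^*)=\operatorname{Tr}(L_ySL_f^*S)=f(E(y)).$$
So $f\circ E=E'(f)$, which is a left integral by (c) applied to $H^*$. ∎

From now on write $E=t\otimes\lambda$, with the summation again suppressed. By (a), $\lambda(t)=1$. By (2), the tensor $t\otimes\lambda$ has the two presentations
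$$E(e)\otimes\varphi\qquad\text{and}\qquad e\otimes(\varphi\circ E).$$
In the first, every $t$ is a left integral. In the second, every $\lambda$ is a left integral. All expressions below are linear in $t\otimes\lambda$, so each equality may use either presentation.

### Step 2. The modular elements

For a left integral $u$ and any $a\in H$, the identity $\Delta(au)=\varepsilon(a)\Delta(u)$ gives
$$S(a)u_1\otimes u_2=S(a_1)a_2u_1\otimes a_3u_2=u_1\otimes au_2.\tag{3}$$

**Lemma 2.** *The elements $m$ and $b$ in (1) exist and are unique.*

*Proof.* Let $s$ and $u$ be left integrals. For all $a\in H$ we have $S(s)a=S(a_1s)a_2=S(s)S(a_1)a_2=\varepsilon(a)S(s)$. So (3) with $a=s$ reads
$$S(s)\otimes u=u_1\otimes su_2 .$$
The left integrals form a right ideal, so this also holds with $sS(e_2)$ in place of $s$. Therefore
$$E(s)\otimes u=\varphi\big(S(sS(e_2))\big)e_1\otimes u=\varphi(u_1)e_1\otimes sS(e_2)u_2=u_1\otimes sS(u_2)u_3=u\otimes s .$$
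Use this once with $ua$ in place of $u$, and once multiplied on the right by $1\otimes a$:
$$ua\otimes s=E(s)\otimes ua=u\otimes sa .$$
Now take $s=t$, apply $\lambda$ to the second factor, and sum. Since $\lambda(t)=1$, we get
$$ua=m(a)u,\qquad\text{where } m(a):=\lambda(ta).$$

If a scalar $c$ satisfies $ua=cu$ for all left integrals $u$, then $c=c\lambda(t)=\lambda(ta)=m(a)$. This proves uniqueness. It also gives $m(1)=1$ and $m(aa')=m(a)m(a')$.

The same result for $H^*$ gives a unique algebra homomorphism $H^*\to k$ with the corresponding property. This is a group-like element $b\in H^{**}=H$ satisfying (1). ∎

### Step 3. The formula

For a left integral $u$ and any $c\in H$, the identity $\Delta(uc)=m(c)\Delta(u)$ gives
$$u_1c\otimes u_2=u_1c_1\otimes u_2c_2S(c_3)=m(c_1)\,u_1\otimes u_2S(c_2).\tag{4}$$
Lemma 1(b) with $S(a)$ in place of $a$ gives $E(S(a)y)=E\big(yS^3(a_2)\big)S^2(a_1)$. The values of $E$ are left integrals and $m\circ S^2=m$. Hence, in $H\otimes H^*$,
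$$t\otimes\lambda\big(S(a)\,\cdot\,\big)=m(a_1)\;t\otimes\lambda\big(\,\cdot\,S^3(a_2)\big).\tag{5}$$
The second equation of (1) says that $\mu(x_1)x_2=\mu(x)b$ for every $x\in H$ and every left integral $\mu\in H^*$. Hence $\lambda(t_1)t_2=\lambda(t)b=b$.

Now we move $a$ from one side of $b$ to the other:
$$
\begin{aligned}
ab&=\lambda(t_1)\,at_2\\
&=\lambda\big(S(a)t_1\big)\,t_2&&\text{by (3)}\\
&=m(a_1)\,\lambda\big(t_1S^3(a_2)\big)\,t_2&&\text{by (5)}\\
&=m(a_1)\,\lambda(t_1)t_2\,S^4(a_2)\,m^{-1}(a_3)&&\text{by (4).}
\end{aligned}
$$
The third line applies the linear map $x\otimes f\mapsto f(x_1)x_2$ to (5). The fourth takes $c=S^3(a_2)$ in (4), and uses that $S^3$ reverses coproducts and that $m\circ S^3=m^{-1}$.

We have shown that $ab=b\,S^4(m^{-1}\rightharpoonup a\leftharpoonup m)$. Replacing $a$ by $m\rightharpoonup a\leftharpoonup m^{-1}$ gives
$$(m\rightharpoonup a\leftharpoonup m^{-1})\,b=b\,S^4(a).$$
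Since $b$ is invertible, the theorem follows. ∎

## 4. Complements

**Agreement with the definitions of Kadison and Stolin.** In [KS] the modular function is defined as $\varepsilon\circ\nu$. Here $\nu$ is the Nakayama automorphism, which satisfies $\mu(ya)=\mu(\nu(a)y)$ for all left integrals $\mu\in H^*$. By Lemma 1(d) and (c),
$$m(a)=\lambda(ta)=\lambda(\nu(a)t)=\varepsilon(\nu(a)).$$
Their $b$ is the modular function of $H^*$, so it also agrees with ours.

**Bijectivity of the antipode.** The theorem writes $S^4$ as a composite of bijections. Hence $S$ is bijective, which recovers this result of [LS] and [P].

**Explicit modular elements.** Substituting the definition of $E$ into $m(a)=\lambda(ta)$ and $b=\lambda(t_1)t_2$ gives formulas that do not mention integrals:
$$m(a)=\varphi\big(S(e_1aS(e_2))\big),\qquad b=\varphi\big(S(e_1S(e_3))\big)\,e_2 .$$
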